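\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hT}{\hat{\TT}^{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\E}{E}

\title[Unique ergodicity for homogeneous directed graphs]{Amenability and unique ergodicity for homogeneous directed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

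\begin{document}

\begin{abstract}
Pawliuk and Soki\'c determined which countable homogeneous directed graphs have an amenable automorphism group. They showed that these groups are uniquely ergodic, apart from the semi-generic case, which was later settled by Jahel. We give a short proof of the whole classification, starting from the same Ramsey theorems. One fourth moment estimate proves uniqueness for the generic omitters, the multipartite digraphs, the 2-cover of the generic tournament and the semi-generic digraph. Two small flows account for all failures of amenability.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Kechris, Pestov and Todorcevic \cite{KPT} turns a Ramsey theorem for finite structures into a description of the minimal flows of an automorphism group. If a countable homogeneous structure $\Gamma$ becomes Ramsey after finitely many relations are added, then every minimal flow of $\Aut(\Gamma)$ is an image of a space of expansions of $\Gamma$. Questions about invariant measures then become questions about random expansions. For the homogeneous directed graphs, classified by Cherlin \cite{Ch}, the required Ramsey theorems are collected in \cite{JLNW}.

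\subsection{Amenability and unique ergodicity}

Angel, Kechris and Lyons \cite{AKL} began the systematic study of these random expansions, and Pawliuk and Soki\'c \cite{PS} carried it through Cherlin's list. Their uniqueness proofs apply McDiarmid's inequality to a separate random construction for each family, and use hypergraphs of large girth when there are forbidden substructures. The semi-generic digraph has too many expansions for this method. Jahel \cite{J} treated it by an argument based on ergodicity. Jahel and Tsankov \cite{JT} later recovered many of the primitive cases from the classification of unitary representations of oligomorphic groups.

\subsection{Summary of results}

We reprove the combined result of \cite{PS} and \cite{J}. The notation is explained in \S\ref{sec:list}.

\begin{theo}\label{main}
Let $\Gamma$ be a countable homogeneous directed graph. If $\Gamma$ is one of
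\[
\Sg(2),\quad \Sg(3),\quad \hat\QQ,\quad \PP,\quad \PP(3),\quad \Sg(2)[\II_n],\quad \II_n[\Sg(2)]\qquad(1\le n\le\omega),
\]
then $\Aut(\Gamma)$ is not amenable. In every other case $\Aut(\Gamma)$ is amenable and uniquely ergodic.
\end{theo}

\begin{center}\small
\begin{tabular}{llll}
Structures & Group & Originally & Here\\ \hline
finite digraphs, $\QQ$ & uniquely ergodic & classical, \cite{Pe} & \S\ref{sec:end}\\
$\FF(\T)$, $\GG_n$ (including $\II_\omega$, $\TT^\omega$) & uniquely ergodic & \cite{GW,AKL,PS} & \S\S\ref{sec:amen}, \ref{sec:ue}\\
$\DD_n$, $\hT$, $\Sg$ & uniquely ergodic & \cite{PS,J} & \S\S\ref{sec:amen}, \ref{sec:ue}\\
$\TT[\II_n]$, $\II_n[\TT]$ & as for $\TT$ & \cite{PS} & \S\ref{sec:comp}\\
$\Sg(2)$, $\Sg(3)$, $\hat\QQ$ & not amenable & Kechris, \cite{Z,PS} & \S\ref{sec:circle}\\
$\PP$, $\PP(3)$ & not amenable & \cite{KS,PS} & \S\ref{sec:poset}
\end{tabular}
\end{center}

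We quote Cherlin's classification, basic facts on extreme amenability, and the Ramsey theorems stated in Fact~\ref{ramsey}. These are also the starting point of \cite{PS}, and none of them concerns measures. Everything else is proved below. In particular we do not use the expansion property or its quantitative versions.

\subsection{Amenability}

In the amenable cases an invariant measure is built from independent random labels. In the other cases we exhibit a flow and a clopen set whose translates cannot all have the same measure. This needs no Ramsey theory.

\subsection{Unique ergodicity}

Suppose that two finite digraphs differ only between vertices $a$ and $b$. Replace $a$ by $N$ copies, and join each copy to $b$ in one of the two ways at random. The random order on the vertices other than $b$ is independent of these choices. Given that order, $b$ has only $O(N)$ possible positions, which is too few to correlate with $N$ random bits. It follows that the random order has the same law on the two digraphs. Changing one pair at a time shows that the law does not depend on the digraph, so it is uniform. The imprimitive cases are covered by the same estimate, with $b$, or both $a$ and $b$, allowed to be an equivalence class.

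The idea of playing random edges against a small supply of orders is due to \cite{AKL}, and is developed further by Braunfeld, Jahel and Marimon \cite{BJM}. Balister, Bollob\'as and Janson \cite{BBJ} study random orders of graphs by copying vertices and applying de Finetti's theorem. Jahel \cite{J} changes the extra relation of the semi-generic expansion one coordinate at a time, using automorphisms. What we add is to randomize only the edges at one vertex or one class. Forbidden substructures then cause no difficulty, and the total number of expansions plays no role.

\section{Preliminaries, including composition}

\subsection{Flows}

A \textbf{flow} of a topological group $G$ is a continuous action on a nonempty compact Hausdorff space. It is \textbf{minimal} if all orbits are dense. A \textbf{measure} is a regular Borel probability measure. The group is \textbf{amenable} if every flow has an invariant measure, \textbf{uniquely ergodic} if every minimal flow has exactly one, and \textbf{extremely amenable} if every flow has a fixed point.

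A relational structure is \textbf{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. Its \textbf{age} is the class of finite structures that embed in it. Automorphism groups carry the topology of pointwise convergence. We use two facts from \cite[\S\S4, 6]{KPT}. A countable homogeneous linearly ordered structure whose age has the Ramsey property has an extremely amenable automorphism group. Products and extensions of extremely amenable groups are extremely amenable.

\subsection{Ergodicity via expansions}

Let $\Gamma$ be countable and homogeneous, and let $G=\Aut(\Gamma)$. A \textbf{Ramsey expansion} of $\Gamma$ is a homogeneous expansion $\Gamma^*$ by finitely many relations such that $\Aut(\Gamma^*)$ is extremely amenable. Let $X(\Gamma^*)$ be the closure of the orbit $G\Gamma^*$ in the compact space of all interpretations of the new relations. Since $\Gamma$ is homogeneous, $X(\Gamma^*)$ consists of the expansions of $\Gamma$ whose finite substructures all embed in $\Gamma^*$. We shall verify the following condition.
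\begin{itemize}
\item[(U)] $\Gamma$ has a Ramsey expansion $\Gamma^*$ such that $X(\Gamma^*)$ has exactly one invariant measure.
\end{itemize}
The next proposition is standard; see \cite{KPT,NVT,AKL}.

\begin{prop}\label{reduction}
If $\Gamma$ satisfies \textup{(U)}, then $G$ is amenable and uniquely ergodic.
\end{prop}

\begin{proof}
Let $\mu$ be the invariant measure on $X=X(\Gamma^*)$. Let $Y$ be a $G$-flow, and let $y\in Y$ be fixed by $H=\Aut(\Gamma^*)$. Suppose that $g\Gamma^*$ and $g'\Gamma^*$ agree on a finite set $F$. By homogeneity of $\Gamma^*$, some $s\in H$ agrees with $g'^{-1}g$ on $g^{-1}F$. Then $u=g'sg^{-1}$ fixes $F$ pointwise and $g'y=u(gy)$. As $Y$ is compact, it follows that $g\Gamma^*\mapsto gy$ is uniformly continuous. So this map extends to a continuous $G$-map $\pi\colon X\to Y$. The measure $\pi_*\mu$ is invariant, and hence $G$ is amenable.

If $Y$ is minimal, then $\pi$ is onto. For an invariant measure $\nu$ on $Y$, the measures on $X$ projecting to $\nu$ form a nonempty compact convex $G$-invariant set. By amenability this set has a fixed point, namely the barycentre of an invariant measure on it. The fixed point must be $\mu$, so $\nu=\pi_*\mu$.
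\end{proof}

\subsection{Compositions}\label{sec:comp}

The \textbf{composition} $A[B]$ of two digraphs has vertex set $A\times B$, with $(a,b)\to(a',b')$ if $a\to a'$, or if $a=a'$ and $b\to b'$. More general forms of the next proposition appear in \cite{PS,JZ}.

\begin{prop}\label{composition}
Let $A$ and $B$ be countable homogeneous digraphs, one edgeless and the other a tournament.
\begin{enumerate}
\item If $\Aut(A[B])$ is amenable, then so are $\Aut(A)$ and $\Aut(B)$.
\item If $A$ and $B$ satisfy \textup{(U)}, then so does $A[B]$.
\end{enumerate}
\end{prop}

\begin{proof}
Adjacency decides whether two distinct vertices lie in the same fibre $\{a\}\times B$. Hence $\Aut(A[B])=\Aut(B)^A\rtimes\Aut(A)$. If $Y$ and $Z$ are flows of $\Aut(A)$ and $\Aut(B)$, this group acts on $Y\times Z^A$. An invariant measure there has invariant marginals, which proves (1).

For (2), expand $A[B]$ by pulling back the new relations of $A^*$ and placing those of $B^*$ on each fibre. A finite partial isomorphism of this expansion can be extended first on $A^*$ and then on each fibre, so the expansion is homogeneous. Its automorphism group $\Aut(B^*)^A\rtimes\Aut(A^*)$ is extremely amenable. Its orbit closure is $Y\times Z^A$, where $Y=X(A^*)$ and $Z=X(B^*)$.

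Let $\mu$ and $\nu$ be the invariant measures on $Y$ and $Z$. Then $\mu\times\nu^A$ is invariant. Let $\lambda$ be any invariant measure, and let $F$ be a Borel set not depending on the coordinate $z_a$. The function $D\mapsto\lambda(F\cap\{z_a\in D\})$ is $\Aut(B)$-invariant, so it equals $\lambda(F)\nu(D)$. Thus each $z_a$ has law $\nu$ and is independent of all the other coordinates. The marginal on $Y$ is $\mu$, so $\lambda=\mu\times\nu^A$.
\end{proof}

\section{Ramsey expansions of the homogeneous directed graphs}

\subsection{Cherlin's list}\label{sec:list}

Edge relations are irreflexive and asymmetric, and subdigraphs are induced. We write $\II_n$ for the edgeless digraph on $n\le\omega$ vertices and $\CC_3$ for the directed triangle. The \textbf{2-cover} $\hat\TT$ of a tournament $\TT$ has vertex set $\TT\times\{0,1\}$, with
\[
(x,i)\to(y,j)\iff (x\to y\text{ and }i\ne j)\ \text{ or }\ (y\to x\text{ and }i=j).
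\]
By \cite{Ch}, the countably infinite homogeneous digraphs are the following.

\begin{enumerate}
\item[(a)] The rational order $\QQ$.
\item[(b)] The generic omitters. The age of $\FF(\T)$ consists of the finite digraphs omitting a given set $\T$ of finite tournaments, each with at least two vertices. The age of $\GG_n$, for $1\le n<\omega$, consists of the finite digraphs omitting $\II_{n+1}$. These include $\II_\omega$ and the generic tournament $\TT^\omega=\GG_1$.
\item[(c)] The digraphs $\DD_n$, $\Sg$ and $\hT$. In each of them non-adjacency is an equivalence relation, whose classes are called \textbf{columns}. The age of $\DD_n$, for $2\le n\le\omega$, consists of all finite oriented complete multipartite graphs with at most $n$ columns. The age of the semi-generic digraph $\Sg$ consists of the members of $\Age(\DD_\omega)$ satisfying the \textbf{parity condition}: from two vertices of one column to two vertices of another there is an even number of edges. The 2-cover $\hT$ has columns of size two, any two of which span a directed 4-cycle.
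\item[(d)] The infinite compositions $\TT[\II_n]$ and $\II_n[\TT]$, with $\TT\in\{\CC_3,\QQ,\TT^\omega,\Sg(2)\}$.
\item[(e)] The digraphs $\Sg(2)$, $\Sg(3)$ and $\hat\QQ$. Each is a dense subset of the circle, with $x\to y$ if and only if the angle from $x$ to $y$ lies in $(0,\theta)$. For $\Sg(n)$ take the points with rational argument and $\theta=2\pi/n$. For $\hat\QQ$ take $\theta=\pi$, and place $(x,0)$ at the angle $\operatorname{arccot}x\in(0,\pi)$ and $(x,1)$ opposite to it.
\item[(f)] The generic poset $\PP$ and its twisted variant $\PP(3)$. The latter is obtained from the generic 3-coloured poset by altering the relations between different colour classes. We need only that each of $\PP$ and $\PP(3)$ contains every finite poset, and is a union of at most three sets on which $\to$ is a strict partial order.
\end{enumerate}

\subsection{Admissible expansions}

Let $\Gamma$ belong to (b) or (c). In case (b) we regard the single vertices as the columns. A linear order is \textbf{convex} if all columns are intervals.

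An \textbf{admissible expansion} of $\Gamma$, or of a member of its age, is a convex order. When $\Gamma=\Sg$ it also includes a value $h(x,Q)\in\{0,1\}$ for each vertex $x$ and each column $Q\not\ni x$, subject to
\begin{equation}\label{h}
x\to y\iff h(x,Q)\ne h(y,P)\qquad\text{for all columns }P<Q\text{ and all }x\in P,\ y\in Q.
\end{equation}
The function $h$ is recorded as a binary relation. For any $h$, the digraph defined by \eqref{h} satisfies the parity condition. We write $X_\Gamma$ for the flow of admissible expansions of $\Gamma$.

\begin{fact}[{\cite[\S\S2, 8, 10]{JLNW}}]\label{ramsey}
Let $\Gamma$ be $\FF(\T)$, $\GG_n$, $\DD_\omega$ or $\Sg$. The admissible expansions of the members of $\Age(\Gamma)$ form a Ramsey class, which is the age of a homogeneous expansion of $\Gamma$. The same holds for $\DD_n$ with $n<\omega$, once unary predicates are added that label the columns in increasing order by elements of $\{1,\dots,n\}$.
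\end{fact}

The description \eqref{h} of the semi-generic expansion is that of \cite[\S2]{J}. In the equivalent description used in \cite{PS}, one adds a vertex $t_Q$ to each column, with $t_P\to t_Q$ for $P<Q$, and $h(x,Q)$ records whether $t_Q\to x$.

\begin{prop}\label{flow}
Every $\Gamma$ in \textup{(b)} or \textup{(c)} has a Ramsey expansion $\Gamma^*$ with $X(\Gamma^*)\cong X_\Gamma$.
\end{prop}

\begin{proof}
For $\Gamma\ne\hT$ this follows from Fact~\ref{ramsey}, because a convex order on the whole of $\DD_n$ determines the labels.

For $\Gamma=\hT$, let $(\TT^\omega,<)$ be the Ramsey expansion of $\TT^\omega$. Obtain $\Gamma^*$ by adding the lexicographic order and marking $\TT^\omega\times\{0\}$. A partial isomorphism of $\Gamma^*$ has the form $(x,i)\mapsto(\varphi(x),i)$, where $\varphi$ is a partial isomorphism of $(\TT^\omega,<)$. So $\Gamma^*$ is homogeneous and $\Aut(\Gamma^*)\cong\Aut(\TT^\omega,<)$.

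Now take any finite convexly ordered digraph with columns of size two, any two spanning a directed 4-cycle, and mark the lesser vertex of each column. This structure is determined by the ordered tournament on the marked vertices, so it embeds in $\Gamma^*$. Hence $X(\Gamma^*)$ consists of all convex orders, each with its lesser vertices marked.
\end{proof}

\section{Amenability}\label{sec:amen}

\begin{prop}\label{existence}
For $\Gamma$ in \textup{(b)} or \textup{(c)}, the flow $X_\Gamma$ has an invariant measure.
\end{prop}

\begin{proof}
Give the columns and the vertices independent uniform labels in $[0,1]$. Order the columns by their labels, and the vertices of each column by theirs. This is an invariant random convex order.

For $\Gamma=\Sg$ we must also choose $h$. Take columns $P<Q$, and let $e(x,y)$ indicate that $x\to y$, for $x\in P$ and $y\in Q$. Fix $x_0\in P$ and $y_0\in Q$. The parity condition gives
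\[
e(x,y)\equiv e(x,y_0)+e(x_0,y)+e(x_0,y_0)\pmod 2 .
\]
So there are $u\colon P\to\{0,1\}$ and $v\colon Q\to\{0,1\}$ with $e(x,y)\equiv u(x)+v(y)$, and the only other such pair is $(1-u,1-v)$. Condition \eqref{h} asks precisely that $(h(\cdot,Q),h(\cdot,P))$ be one of these two pairs. Choose between them by a fair coin, independently for each pair of columns. The resulting law depends on no auxiliary choices, so it is invariant.
\end{proof}

\section{Failures of amenability}

\subsection{The circular digraphs}\label{sec:circle}

The argument ends with a numerical contradiction like the one used for $\hat\QQ$ in \cite{PS}.

\begin{prop}\label{circle}
If $\Gamma$ is $\Sg(2)$, $\Sg(3)$ or $\hat\QQ$, then $\Aut(\Gamma)$ is not amenable.
\end{prop}

\begin{proof}
Let $Y$ be the closure in $2^\Gamma$ of the family of out-neighbourhoods of vertices. This is a flow. Suppose that it has an invariant measure. By homogeneity, the clopen sets
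\[
U(a,b)=\{Z\in Y: a\in Z,\ b\notin Z\}\qquad(a\to b)
\]
all have the same measure $p$.

For $N\ge4$, choose vertices $x_0,\dots,x_{N-1},x_N=x_0$ going once around the circle, with all gaps less than $2\pi/3$. Then $x_i\to x_{i+1}$ for each $i$. An out-neighbourhood is an arc of length $2\pi/3$ or $\pi$, so it contains some of the $x_i$ but not all. It therefore lies in exactly one of the sets $U(x_i,x_{i+1})$. Since these sets are clopen, they partition $Y$. Hence $p=1/N$ for every $N\ge4$, which is absurd.
\end{proof}

\subsection{The partial orders}\label{sec:poset}

Here we use the standard examples of posets of large dimension, due to Dushnik and Miller \cite{DM}.

\begin{prop}\label{poset}
If $\Gamma$ is $\PP$ or $\PP(3)$, then $\Aut(\Gamma)$ is not amenable.
\end{prop}

\begin{proof}
Let $Y$ be the space of pairs $(c,\prec)$, where $c\colon\Gamma\to\{0,1,2\}$ is a colouring and $\prec$ is a linear order, such that $a\prec b$ whenever $a\to b$ and $c(a)=c(b)$. It is nonempty by (f), so it is a flow. Suppose that it has an invariant measure. By homogeneity, the sets
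\[
U(a,b)=\{(c,\prec)\in Y: c(a)=c(b),\ b\prec a\}\qquad(a\ne b\text{ non-adjacent})
\]
all have the same measure $p$. Among four pairwise non-adjacent vertices, two share a colour. So finitely many of these sets cover $Y$, and $p>0$.

Choose distinct vertices $a_1,\dots,a_N,b_1,\dots,b_N$ whose only edges are $a_i\to b_j$ for $i\ne j$. If a point of $Y$ lies in $U(a_i,b_i)\cap U(a_j,b_j)$ with $i\ne j$, then $c(a_i)\ne c(a_j)$, since otherwise $b_i\prec a_i\prec b_j\prec a_j\prec b_i$. So each point lies in at most three of the sets $U(a_i,b_i)$. Hence $Np\le3$ for every $N$, a contradiction.
\end{proof}

\section{Unique ergodicity}\label{sec:ue}

Fix $\Gamma$ in (b) or (c), and an invariant measure $\mu$ on $X_\Gamma$. Embedding $A\in\Age(\Gamma)$ in $\Gamma$ and restricting gives a law $\mu_A$ on the admissible expansions of $A$. By homogeneity and invariance, it does not depend on the embedding. So these laws are \textbf{consistent}: along any embedding of $A$ in $B$, the law $\mu_B$ restricts to $\mu_A$. The \textbf{weight} of an admissible expansion of $A$ is its probability under $\mu_A$. It is denoted by $w$ and is invariant under isomorphism.

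\subsection{Boxes and moves}

Let $V=\{1,\dots,k\}\times\{1,\dots,m\}$. We take $m=1$ in case (b), $m=2$ for $\hT$, and $m\ge2$ for $\DD_n$ and $\Sg$. A \textbf{box} on $V$ is an admissibly expanded member of $\Age(\Gamma)$ with vertex set $V$, columns $\{i\}\times\{1,\dots,m\}$ and the lexicographic order. Our goal is to show that all boxes on $V$ have the same weight.

A \textbf{move} alters a box between two disjoint sets $P,Q\subseteq V$, as in the table. The last entry of each row is used in the construction that follows.

\begin{center}\small
\begin{tabular}{lllll}
$\Gamma$ & $P$ & $Q$ & Move & Between copies of $P$\\ \hline
$\FF(\T)$ & vertex & vertex & delete the edge & no edges\\
$\GG_n$ & vertex & vertex & insert or reverse the edge & edges\\
$\DD_n$ & vertex & vertex of another column & reverse the edge & no edges\\
$\hT$ & column & column & reverse the 4-cycle & directed 4-cycles\\
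$\Sg$ & vertex $a$ & column not containing $a$ & change $h(a,Q)$ & no edges
\end{tabular}
\end{center}

In the last row, \eqref{h} forces the reversal of all edges between $a$ and $Q$, and of no others.

Let $A^+$ and $A^-$ be boxes that differ by a move at $(P,Q)$, and let $\eps\in\{+1,-1\}^N$. We define a digraph $B_\eps$ by replacing $P$ with $N$ copies $P_1,\dots,P_N$. On $V_i=(V\setminus P)\cup P_i$ we put a copy of the digraph underlying $A^{\eps_i}$. We join every two copies of $P$ as in the table, in a way that does not depend on $\eps$. Note that $B_\eps\setminus Q$ does not depend on $\eps$, and that $Q$ is a single vertex or a column of $B_\eps$.

\begin{lemma}\label{moves}
Any two boxes on $V$ are linked by a chain of boxes in which neighbours differ by a move. Moreover, each $B_\eps$ belongs to $\Age(\Gamma)$.
\end{lemma}

\begin{proof}
For $\FF(\T)$, moves create no new tournaments, and they lead to the edgeless box. A tournament in $B_\eps$ meets at most one $P_i$, so it lies in some $V_i$ and is not forbidden.

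For $\GG_n$, moves create no new independent sets, and they lead to the tournament given by the order of $V$. An independent set in $B_\eps$ meets at most one $P_i$, so it lies in some $V_i$ and has at most $n$ vertices.

In the other cases a box is a free choice of the edges between columns (for $\DD_n$), of the 4-cycles (for $\hT$), or of the values of $h$ (for $\Sg$). A move changes one choice. For $\DD_n$, the digraph $B_\eps$ is complete multipartite with as many columns as $A^\pm$. For $\hT$, any two of its columns span a directed 4-cycle. For $\Sg$, give the $i$th copy of $a$ the values $h(a,\cdot)$ of $A^{\eps_i}$. Then \eqref{h} holds in $B_\eps$, and so does the parity condition.
\end{proof}

\subsection{The main estimate}

\begin{lemma}\label{key}
If $A^+$ and $A^-$ differ by a move, then $w(A^+)=w(A^-)$.
\end{lemma}

\begin{proof}
Choose $\eps\in\{+1,-1\}^N$ uniformly at random, and then an expansion of $B_\eps$ with law $\mu_{B_\eps}$. Let $f_i\in\{0,1\}$ indicate that this expansion restricts on $V_i$ to the copy of $A^{\eps_i}$. Put $S=\sum_i\eps_if_i$. By consistency, $\E[f_i\mid\eps]=w(A^{\eps_i})$, so
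\begin{equation}\label{mean}
\E S=\frac N2\bigl(w(A^+)-w(A^-)\bigr).
\end{equation}

Let $g_i$ indicate only that the order on $V_i$ is the copy of the order of $V$. We claim that the vector $f=(f_i)$ equals either $g=(g_i)$ or $0$. For $\Gamma\ne\Sg$ we have $f=g$. For $\Gamma=\Sg$, the boxes $A^+$ and $A^-$ have the same restriction to $V\setminus\{a\}$. If the random expansion differs from that restriction on $V\setminus\{a\}$, then $f=0$. If it agrees, then $f=g$. Indeed, $V\setminus\{a\}$ meets every column, so by \eqref{h} the order and the edges of $V_i$ determine the remaining values of $h$ on $V_i$.

Let $W$ be the random order on $B_\eps\setminus Q$. This digraph does not depend on $\eps$, so by consistency \emph{$W$ is independent of $\eps$}. The order on $B_\eps$ arises from $W$ by inserting $Q$ as an interval. There are at most $cN$ ways to do this, where $c=|V|\,|Q|!$, and each of them determines $g$. So there is a set $L(W)\subseteq\{0,1\}^N$ of size at most $cN$, depending only on $W$, such that $f\in L(W)\cup\{0\}$.

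For a fixed $v\in\{0,1\}^N$ with $r$ nonzero entries, $\E(\sum_i\eps_iv_i)^4=3r^2-2r\le3N^2$. Using Jensen's inequality and then conditioning on $W$, we get
\[
(\E S)^4\le\E S^4\le\E\sum_{v\in L(W)}\Bigl(\sum_i\eps_iv_i\Bigr)^4\le 3cN^3 .
\]
By \eqref{mean}, $(w(A^+)-w(A^-))^4\le48c/N$. Now let $N\to\infty$.
\end{proof}

\begin{prop}\label{unique}
Every $\Gamma$ in \textup{(b)} or \textup{(c)} satisfies \textup{(U)}.
\end{prop}

\begin{proof}
By Lemmas~\ref{moves} and~\ref{key}, all boxes on a given $V$ have the same weight. Every finite subset of $\Gamma$ lies in a subdigraph $A$ with $k$ columns of $m$ vertices each, for some $k$ and some permitted $m$. Every admissible expansion of $A$ is isomorphic to a box on the corresponding $V$. So $\mu_A$ is the uniform law on these expansions, and this determines $\mu$. Propositions~\ref{flow} and~\ref{existence} now give (U).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}

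The seven listed types have non-amenable groups by Propositions~\ref{circle}, \ref{poset} and~\ref{composition}(1).

A finite homogeneous digraph satisfies (U): name each vertex by a unary predicate, so that $\Aut(\Gamma^*)$ is trivial and $X(\Gamma^*)$ is one finite orbit. The order $\QQ$ is its own Ramsey expansion, by the finite Ramsey theorem, and $X(\QQ)$ is a point. Families (b) and (c) satisfy (U) by Proposition~\ref{unique}. In particular (U) holds for $\CC_3$, $\QQ$, $\TT^\omega$ and every $\II_n$. By Proposition~\ref{composition}(2), it holds for the compositions in (d) with $\TT\ne\Sg(2)$. This exhausts Cherlin's list, and Proposition~\ref{reduction} completes the proof. \qed

\section{Conclusion and open questions}

The Hrushovski property, also considered in \cite{PS}, is not used above. It implies amenability \cite[\S13]{AKL}, so it fails for the ages of the seven types listed in Theorem~\ref{main}. It has since been proved for the ages of $\DD_n$ and $\Sg$ \cite{HJKS}, and it remains open for tournaments \cite{Ko}.

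Angel, Kechris and Lyons \cite{AKL} asked whether an amenable Polish group with metrizable universal minimal flow must be uniquely ergodic. Theorem~\ref{main} confirms this for the groups studied here. Our proof relies on the freedom to copy part of a structure and to attach the copies independently, and it does not address the general question.

\end{document}
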